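\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\sh}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ol}{\overline}

\title{Coherence for lax functors and shadows, one box at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malkiewich and Ponto proved coherence for bicategories, symmetric monoidal
categories and shadowed bicategories, and for their strong, normal lax and
lax functors. We give a short proof of all these theorems, starting from the
axioms. Naturality alone splits a formal map for a lax or normal lax functor
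into maps whose target is a single term $F(V)$, and such a map is computed by
multiplying out its source. No presentation or localization of an indexing
category is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A coherence theorem lets one decide that a diagram commutes by looking only at
how it moves symbols around. It concerns {\bf formal} diagrams, those that come
from the free structure on a graph, or from the free structure on a set in the
monoidal case. We reprove the two main theorems of Malkiewich and Ponto
\cite{MP}. The first includes Mac Lane's theorem \cite{ML}.

\begin{thm}[\cite{MP}]\label{thm:A}
Formal diagrams commute for monoidal categories and for bicategories, and also
for strong functors and normal lax functors between them.
\end{thm}

In the remaining cases a formal map has invariants that can distinguish it from
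a parallel one. Its underlying permutation $P$ records where each letter goes,
and its supporting map $U$ records where each term $F(\dots)$ goes. Following
\cite{MP}, call a formal diagram {\bf expected to commute} (ETC) when parallel
composites have the same invariants, as specified in Table~\ref{table}.

\begin{thm}[\cite{MP}]\label{thm:B}
For each structure in Table~\ref{table}, every ETC diagram commutes.
\end{thm}

\begin{table}[h]
\begin{tabular}{r|ccc}
 & {\bf Monoidal, bicategorical} & {\bf Symmetric} & {\bf Shadow}\\\hline
categories & none & $P\in\Sigma_n$ & $P\in C_n$\\
strong functors & none & $P\in\Sigma_n$ & $P\in C_n$\\
normal lax functors & none & $P\in\Sigma_n$ & $P\in C_n$\\
lax functors & $U$ in $\mathbf\Delta$ & $P\in\Sigma_n$, $U$ in $\mathbf{Fin}$
 & $P\in C_n$, $U$ in $\mathbf\Lambda$\\\hline
\end{tabular}
\vspace{1em}
\caption{The invariants that must agree. The entries ``none'' are
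Theorem~\ref{thm:A}.}\label{table}
\end{table}

The proof in \cite{MP} assembles each free structure by Grothendieck
constructions. It takes presentations of $\Sigma_n$, $C_n$, $\mathbf\Delta$,
$\mathbf{Fin}$ and $\mathbf\Lambda$ and verifies their relations one by one.
For normal functors it also shows that three localized comma categories are
thin. We replace those steps by two lemmas, each of which serves all three
columns of the table. Call a term $F(V)$ a box.
\begin{enumerate}
\item Multiplying all the boxes together is natural in formal maps
(Lemma~\ref{lem:mu}). This gives coherence for bicategories. It also reduces
strong functors, and maps into a single box, to coherence for categories.
\item The composition map, the unit map and the inverse of the unit map each
have at most one box in their target. So they never straddle a cut in a list of
boxes, and a formal map is a rearrangement followed by a product of maps into
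single boxes (Lemma~\ref{lem:split}).
\end{enumerate}
Symmetric monoidal categories and shadowed bicategories each need one further
short argument. We assume no coherence or strictification theorem.

Several ingredients are classical. Lemma~\ref{lem:mu} is the familiar part of
coherence for monoidal functors \cite{Ep,Le,JS}; see \cite{GJ} for a general
theory of the strong case. Deducing Mac Lane's theorem from the regular
representation follows Joyal and Street \cite{JS}, and \cite{BD} is closely
related. Factoring a map as a permutation followed by a monotone map is the
basic feature of crossed simplicial groups \cite{FL}, and \cite{MP} use it to
present $\mathbf{Fin}$. Lists of boxes appear in explicit classifiers of lax
functors \cite{He,LS}. Apart from \cite{MP}, the closest argument is that of
Do\v{s}en and Petri\'c \cite{DP}. Starting from Mac Lane's theorem, they treat
lax monoidal and lax symmetric endofunctors, which may be iterated, by reducing
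to a normal form in which multiplications are grouped by target box. The
contribution here is to see that the coarse splitting in (2) is enough, that it
uses none of the functor axioms, and that it covers normal functors and shadows
at the same time.

\subsection*{Outline}
Section~\ref{sec:formal} describes formal maps and their invariants, and
Section~\ref{sec:mu} proves the first lemma. Section~\ref{sec:cat} treats the
first row of Table~\ref{table}, and Section~\ref{sec:fun} treats the other three.

\section{Formal maps}\label{sec:formal}

We work in three settings. In the {\bf planar} setting $\cC$ is a bicategory,
with composition $\odot$, units $I$, associator
$\alpha\colon X\odot(Y\odot Z)\to(X\odot Y)\odot Z$ and unitors $l,r$. A
monoidal category is the case of one 0-cell. In the {\bf symmetric} setting
$\cC$ is a monoidal category with a symmetry $\gamma$. In the {\bf shadow}
setting \cite{PS}, $\cC$ is a bicategory with functors $\sh{-}$ from the
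categories $\cC(A,A)$ to a fixed category, and natural isomorphisms
$\theta_{X,Y}\colon\sh{X\odot Y}\to\sh{Y\odot X}$ such that
\begin{equation}\label{eq:shadow}
\begin{gathered}
\theta_{X\odot Y,Z}=\sh{\alpha^{-1}}\circ\theta_{Y,Z\odot X}\circ
\sh{\alpha^{-1}}\circ\theta_{X,Y\odot Z}\circ\sh{\alpha^{-1}},\\
\sh{l}\circ\theta_{X,I}=\sh{r},\qquad \sh{r}\circ\theta_{I,X}=\sh{l}.
\end{gathered}
\end{equation}

A {\bf lax functor} $F\colon\cC\to\cD$ comes with natural maps
$m\colon F(X)\odot F(Y)\to F(X\odot Y)$ and maps $i\colon I\to F(I)$. In the
shadow setting it also comes with a functor $H$ between the shadow categories
and natural maps $s\colon\sh{F(X)}\to H\sh{X}$. The axioms are
\begin{gather}
m\circ(m\odot1)\circ\alpha=F(\alpha)\circ m\circ(1\odot m),\label{ax:a}\\
l=F(l)\circ m\circ(i\odot1),\qquad r=F(r)\circ m\circ(1\odot i),\label{ax:u}\\
m\circ\gamma=F(\gamma)\circ m\quad\text{(symmetric setting)},\label{ax:g}\\
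s\circ\sh{m}\circ\theta=H(\theta)\circ s\circ\sh{m}\quad
\text{(shadow setting)}.\label{ax:t}
\end{gather}
The functor is {\bf normal} if $i$ is invertible. It is {\bf strong} if $i$,
$m$ and (when present) $s$ are invertible, so a strong functor of bicategories
is a pseudofunctor.

Fix a directed graph $G$ and a map from $G$ to the graph of 0-cells and 1-cells
of $\cC$. In the monoidal cases $G$ has one vertex. The edges of $G$ are called
{\bf letters}.

\begin{defn}\label{def:word}
A {\bf word} is a parenthesized product of letters and unit symbols that is
composable in $G$. A {\bf formal map} of words is an expression built with
$\circ$ and $\odot$ from identities, $\alpha^{\pm1}$, $l^{\pm1}$, $r^{\pm1}$
and, in the symmetric setting, $\gamma$. In the shadow setting we also have an
object $\sh{V}$ for each word $V$ that ends where it begins. The formal maps
between these objects are the composites of maps $\theta^{\pm1}$ and $\sh{h}$,
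where $h$ is a formal map of words.
\end{defn}

\begin{defn}\label{def:box}
A {\bf box} is an expression $F(V)$, where $V$ is a word. A {\bf box word} is a
parenthesized product of boxes and unit symbols that is composable in $G$. The
{\bf formal maps for $F$} are built as in Definition~\ref{def:word}, with boxes
in place of letters and with the further generators $m$, $i$ and $F(h)$, where
$h$ is a formal map of words. In the shadow setting we add the objects
$H\sh{V}$ and the generators $s$ and $H(h)$, where $h$ is a formal map of
shadows of words. In the normal case we also allow $i^{-1}$, and in the strong
case $i^{-1}$, $m^{-1}$ and $s^{-1}$.
\end{defn}

These are the objects and generators of the free structures on $G$, so every
arrow of a formal diagram is the value of a formal map. Two formal maps are
{\bf parallel} if they have the same source and the same target as expressions.
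An equation $f=g$ always means that the values agree.

\begin{defn}
The {\bf underlying permutation} $P(f)$ is the bijection from occurrences of
letters in the source of $f$ to those in the target, obtained by following each
occurrence through $f$. Only $\gamma$ and $\theta$ change their order, so $P$
is trivial in the planar setting.

In the lax case, let $f$ be a formal map between box words or their shadows.
Its {\bf supporting map} $U(f)$ is the function from source boxes to target
boxes obtained by following each box through $f$. Here $m$ sends both inputs to
its output, $F(h)$ sends its input to its output, and $i$ creates a box with
empty preimage. In the shadow setting $U(f)$ also includes the total order on
each fiber in which the left input of every $m$ precedes the right input.
\end{defn}

Thus $U(f)$ is a monotone map, a map of finite sets, or a map of cyclically
ordered sets with ordered fibers. These are the morphisms of $\mathbf\Delta$,
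$\mathbf{Fin}$ and $\mathbf\Lambda$, with the empty set allowed; for
$\mathbf\Lambda$ see \cite[Definition II.22]{DK}. If the target of $f$ is
$H\sh{V}$, then \cite{MP} take $U(f)$ to be the map to an adjoined terminal
object, and it imposes no condition.

\section{Multiplying out}\label{sec:mu}

Erasing each $F$ from a box word $W$ leaves a word $\ol W$. Define
$\mu_W\colon W\to F(\ol W)$ recursively by
\[
\mu_{F(V)}=1,\qquad \mu_I=i,\qquad
\mu_{W\odot W'}=m\circ(\mu_W\odot\mu_{W'}).
\]
In the shadow setting put
$\mu_{\sh{W}}=s\circ\sh{\mu_W}\colon\sh{W}\to H\sh{\ol W}$ and
$\mu_{H\sh{V}}=1$. Given a formal map $f$ for $F$, erase $F$ and $H$ and
replace $m^{\pm1}$, $i^{\pm1}$, $s^{\pm1}$ by identities. The result is a
formal map $\ol f$ as in Definition~\ref{def:word}, and $P(\ol f)=P(f)$.

\begin{lem}\label{lem:mu}
Every formal map $f$ of box words satisfies $\mu\circ f=F(\ol f)\circ\mu$.
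Every formal map $f$ for $F$ in the shadow category satisfies
$\mu\circ f=H(\ol f)\circ\mu$.
\end{lem}

\begin{proof}
Both equations pass to composites and inverses. The first passes to products
$f\odot g$ by naturality of $m$. The first for $f$ gives the second for
$\sh{f}$ by naturality of $s$. So it suffices to check the generators.

For $F(h)$, $H(h)$, $m$, $i$ and $s$ the equation holds by the definition of
$\mu$. The generators $\alpha$, $l$, $r$, $\gamma$ and $\theta$ are natural, so
they commute with the maps $\mu$ of their arguments. This reduces us to the
case where each argument is a single box, and there the equations are exactly
\eqref{ax:a}--\eqref{ax:t}.
\end{proof}

\section{Coherence for categories}\label{sec:cat}

\begin{thm}[Coherence for categories]\label{thm:cat}
In each of the three settings, parallel formal maps of words, or of shadows of
words, are equal if they have the same underlying permutation.
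\end{thm}

We take the settings in turn.

\subsection{Bicategories}\label{sec:bicat}
The functors $I\odot-$ and $-\odot I$ are faithful, because they are isomorphic
to identity functors. We first recall the proof of Kelly's identity \cite{Ke},
\begin{equation}\label{eq:kelly}
(l_X\odot1_Z)\circ\alpha_{I,X,Z}=l_{X\odot Z}.
\end{equation}
As maps $I\odot(I\odot(X\odot Z))\to(I\odot X)\odot Z$, we have
\begin{align*}
\alpha\circ(1\odot(l\odot1))\circ(1\odot\alpha)
&=((r\odot1)\odot1)\circ(\alpha\odot1)\circ\alpha\circ(1\odot\alpha)
 &&\text{(naturality, triangle)}\\
&=((r\odot1)\odot1)\circ\alpha\circ\alpha&&\text{(pentagon)}\\
&=\alpha\circ(1\odot l)&&\text{(naturality, triangle).}
\end{align*}
Cancelling $\alpha$ and then $I\odot-$ gives \eqref{eq:kelly}.

Let $h\colon V\to V'$ be a formal map of words ending at the 0-cell $C$. Put
$L(A)=\cC(A,C)$ and $L(X)=X\odot-$. We regard $L$ as taking values in the
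strict 2-category of categories, with $\odot$ given by composition of functors
in the usual written order. Then $m=\alpha$ and $i=l^{-1}$ make $L$ a strong
functor. Indeed, \eqref{ax:a} is the pentagon, and the two equations
\eqref{ax:u} are \eqref{eq:kelly} and the triangle.

Replacing each letter $X$ by the box $L(X)$ turns $h$ into a formal map
$h^L\colon V^L\to V'^L$ with $\ol{h^L}=h$. The value of $h^L$ is an identity,
since the target of $L$ is strict. Lemma~\ref{lem:mu} now gives
\[
L(h)=\mu_{V'^L}\circ\mu_{V^L}^{-1},
\]
which depends only on $V$ and $V'$. The component of $L(h)$ at $I_C$ is
$h\odot1_I$, and this determines $h$. The planar case of Theorem~\ref{thm:cat}
follows.

\subsection{Omitting parentheses}\label{sec:lists}
Each word has a {\bf list} of letters, which is a path in $G$, possibly of
length zero. Two words with the same list are joined by a formal map made of
associators and unitors: delete the superfluous units and move the parentheses
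to the left. By Section~\ref{sec:bicat} this {\bf canonical isomorphism} is
unique.

A map between lists will mean a 2-cell between words with those lists, taken up
to canonical isomorphisms on both sides. It has exactly one representative for
each choice of source and target words, so equality may be tested on lists.
Canonical isomorphisms are closed under $\circ$ and $\odot$, so both operations
descend to lists. Naturality of $\alpha$, $l$ and $r$ makes $\odot$ strictly
associative and unital there, and we write it as juxtaposition. We treat maps
between shadows in the same way. Being natural, $\gamma$ and $\theta$ descend
to natural isomorphisms $\gamma_{u,v}\colon uv\to vu$ and
$\theta_{u,v}\colon\sh{uv}\to\sh{vu}$. They satisfy their axioms with $\alpha$,
$l$ and $r$ deleted.

\subsection{Symmetric monoidal categories}
On lists the axioms read
\[
\gamma_{v,u}=\gamma_{u,v}^{-1},\qquad
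\gamma_{uv,w}=(\gamma_{u,w}1_v)\circ(1_u\gamma_{v,w}).
\]
Taking $u$ and $v$ empty gives $\gamma_{\emptyset,w}=1$. It follows that every
formal map $f\colon w\to w'$ is a composite of swaps of two adjacent letters.

Mark one occurrence $x$ of a letter and follow it through $f$. For a list
$w=axb$, let $e_w=\gamma_{a,x}1_b\colon axb\to xab$. We claim that
\begin{equation}\label{eq:peel}
e_{w'}\circ f=(1_xf^-)\circ e_w,
\end{equation}
where $f^-$ is obtained from $f$ by deleting $x$ and the swaps that involve it.
It suffices to check one swap. For a swap inside $a$ use naturality of
$\gamma$, and for a swap inside $b$ use functoriality of $\odot$. For the swap
$cyxb\to cxyb$ of $x$ with the preceding letter $y$, the claim is the axiom
\[
(\gamma_{c,x}1_{yb})\circ(1_c\gamma_{y,x}1_b)=\gamma_{cy,x}1_b.
\]
The remaining swaps are inverses of these.

Now choose $x$ to be the occurrence that ends up first in $w'$. Then $e_{w'}=1$
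and $f=(1_xf^-)\circ e_w$. Both $e_w$ and $P(f^-)$ are determined by $P(f)$. So
$P(f)$ determines $f$, by induction on the number of letters; with no letters,
$f$ is an identity.

\subsection{Shadowed bicategories}
On lists the axioms \eqref{eq:shadow} read
\[
\theta_{uv,w}=\theta_{v,wu}\circ\theta_{u,vw},\qquad
\theta_{u,\emptyset}=\theta_{\emptyset,u}=1.
\]
The generators $\sh{h}$ have become identities, and if there are no letters so
has $\theta$. Suppose there are $n\geq1$ letters, and write $\tau$ for any
instance of $\theta$ that moves just the first letter to the end. By induction
on the length $|u|$ we have $\theta_{u,v}=\tau^{|u|}$. Taking $v$ empty gives
$\tau^n=1$. Hence every formal map is $\tau^k$ for some $0\leq k<n$, and its
underlying permutation determines $k$. All three cases of
Theorem~\ref{thm:cat} are now proved.

\section{Coherence for functors}\label{sec:fun}

\begin{thm}[Coherence for functors]\label{thm:fun}
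In any of the three settings, let $f$ and $g$ be parallel formal maps for a
strong, normal lax or lax functor $F$. Suppose that $P(f)=P(g)$ and, in the lax
case, that $U(f)=U(g)$. Then $f=g$.
\end{thm}

\subsection{Strong functors and single boxes}

\begin{lem}\label{lem:one}
Let $f$ and $g$ be parallel formal maps for $F$ with $P(f)=P(g)$. If $F$ is
strong, or if the common target is $F(V)$ or $H\sh{V}$, then $f=g$.
\end{lem}

\begin{proof}
Theorem~\ref{thm:cat} gives $\ol f=\ol g$, so $\mu\circ f=\mu\circ g$ by
Lemma~\ref{lem:mu}. Under each hypothesis this $\mu$ is invertible.
\end{proof}

What remains is the case where $F$ is lax or normal lax and the target is a box
word or the shadow of one. In this case $s$ and $H$ do not occur, because no
generator leads from an object $H\sh{V}$ to an object $\sh{W}$.

\subsection{Splitting along the target}
Box words are the words on the graph whose edges are the boxes. We may
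therefore apply Section~\ref{sec:lists} in $\cD$ and work with lists of boxes,
leaving the words inside the boxes untouched. By functoriality of $\odot$, a
formal map is then a composite of steps of two kinds.
\begin{itemize}
\item A {\bf move} is a map $1_p\gamma_{u,v}1_q$ in the symmetric setting, or
$\theta_{u,v}=\theta_{v,u}^{-1}$ in the shadow setting. There are no moves in
the planar setting.
\item A {\bf local step} is a map $1_p\,\varphi\,1_q$, where $\varphi$ is
$F(h)$, $m$, $i$ or, in the normal case, $i^{-1}$.
\end{itemize}
In the shadow setting we leave the outer $\sh{-}$ implicit. A
{\bf rearrangement} is a composite of zero or more moves. By
Theorem~\ref{thm:cat}, a rearrangement of a given list is determined by how it
permutes the boxes.

\begin{lem}\label{lem:split}
Let $f\colon w\to B_1\cdots B_k$ be a formal map for a lax or normal lax
functor, where the $B_j$ are boxes. In the normal case assume $k\geq1$. Then
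\[
f=(f_1\cdots f_k)\circ\pi
\]
for a rearrangement $\pi\colon w\to w_1\cdots w_k$ and formal maps
$f_j\colon w_j\to B_j$, where the lists $w_j$ may be empty. The two sides have
the same $P$ and, in the lax case, the same $U$.
\end{lem}

\begin{proof}
In a local step the target of $\varphi$ has at most one box. This has the
following consequence.
\begin{quote}
$(*)$ If the target of a local step is cut into one or more consecutive pieces,
then the step is the product of a local step into one piece and the identities
of the others.
\end{quote}

We induct on the number of steps in $f$. If there are none, take $\pi$ and the
$f_j$ to be identities. Otherwise let $t$ be the first step. The inductive
hypothesis gives
\[
f=(f'_1\cdots f'_k)\circ\pi'\circ t,\qquad f'_j\colon w'_j\to B_j.
\]
If $t$ is a move, absorb it into $\pi'$.

Suppose $t$ is local. A move that follows $t$ cuts its target into pieces
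$p,u,v,q$, or into pieces $u,v$. By $(*)$, $t$ acts in one piece. Naturality of
$\gamma$ or $\theta$ and functoriality of $\odot$ then rewrite this composite
as a move followed by a local step. Repeating this gives
$\pi'\circ t=t'\circ\pi$, where $\pi$ is a rearrangement and $t'$ is a local
step into $w'_1\cdots w'_k$. Here $k\geq1$ in the lax case too, since there the
target of a local step contains a box. By $(*)$ again, $t'$ acts in one $w'_j$,
and we absorb it into $f'_j$.

In each rewriting the two sides send every letter and box to the same place,
and they apply $m$ to the same inputs in the same order. So $P$ and $U$ are
unchanged.
\end{proof}

\subsection{Lax and normal lax functors}
Let $f,g\colon w\to B_1\cdots B_k$ be as in Theorem~\ref{thm:fun}.

In the normal case we first make two reductions. A box $F(V)$ with no letters
receives a formal isomorphism $F(h)\circ i$ from the empty list, where
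$h\colon I\to V$ is canonical. Precomposing $f$ and $g$ with these
isomorphisms, we may assume that every box of $w$ contains a letter.
Postcomposing with $i$ if $k=0$, we may assume that $k\geq1$.

In either case Lemma~\ref{lem:split} gives $f=(f_1\cdots f_k)\circ\pi$ with
$f_j\colon w_j\to B_j$. We show that the lists $w_j$, as lists of occurrences
of boxes in $w$, can be read off from the invariants of $f$.

\emph{The boxes in $w_j$.} In the lax case they form the fiber of $U(f)$ over
$B_j$. In the normal case they are the boxes whose letters $P(f)$ sends into
$B_j$.

\emph{Their order.}
\begin{itemize}
\item In the planar setting it is their order in $w$, since $\pi=1$.
\item In the symmetric setting we may assume it is their order in $w$. Indeed,
choose rearrangements $\sigma_j$ that put the $w_j$ in that order, and replace
$\pi$ by $(\sigma_1\cdots\sigma_k)\circ\pi$ and $f_j$ by
$f_j\circ\sigma_j^{-1}$.
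\item In the shadow setting $f_j$ involves no $\theta$, so it keeps boxes and
letters in order. In the lax case the order of $w_j$ is therefore the order on
the fiber of $U(f)$. In the normal case it is the order in which $P(f)$ places
the letters of these boxes in $B_j$.
\end{itemize}

The same description applies to $g$. Hence $g=(g_1\cdots g_k)\circ\rho$, with
$g_j\colon w_j\to B_j$ for the same lists $w_j$. The rearrangements $\pi$ and
$\rho$ permute the boxes in the same way, so $\pi=\rho$ by
Theorem~\ref{thm:cat}. They also permute the letters in the same way, so
$P(f)=P(g)$ gives $P(f_j)=P(g_j)$ for every $j$. By Lemma~\ref{lem:one},
$f_j=g_j$, and therefore $f=g$.

This proves Theorem~\ref{thm:fun}. Theorems~\ref{thm:cat} and~\ref{thm:fun}
cover every entry of Table~\ref{table}, so Theorems~\ref{thm:A}
and~\ref{thm:B} follow. \qed

\begin{rmk}
The oplax versions follow by duality. Reverse the 2-cells and the morphisms of
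the shadow categories, and replace $\alpha$, $l$, $r$, $\gamma$ and $\theta$ by
their inverses.
\end{rmk}

\begin{rmk}
The relative theorem for pseudofunctors in \cite{MP} also follows. There a box
word may contain letters from a second graph $M$, and each box $F(X)$ on a
single letter is identified with a letter of $M$. Replace every box $F(V)$ by
the word $V^F$ in which each letter is boxed separately, using the isomorphism
$\mu\colon V^F\to F(V)$. This respects the identification, because $\mu=1$ when
$V$ is a letter. By Lemma~\ref{lem:mu} and the definition of $\mu$, these
isomorphisms conjugate $F(h)$ to $h^F$, and $m$ and $i$ to identities. They
commute with the outer associators and unitors by naturality. Parallel formal
maps thus become parallel formal maps of words on $M$, which agree by
Theorem~\ref{thm:cat}.
\end{rmk}

\end{document}
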